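\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title[Symmetries which force the circular law]{Circular law for log-concave
  random matrices: a necessary and sufficient symmetry condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine which symmetries force the circular law for random matrices
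  with jointly log-concave entries. Let $G_n$ be a compact group of linear
  isometries of the space of real $n\times n$ matrices. Our main result states
  that the circular law holds for all $G_n$-invariant isotropic log-concave
  random matrices if and only if a Haar distributed element of $G_n$ is
  asymptotically uncorrelated with all the maps $x\mapsto UxV$, where $U,V$ are
  orthogonal. In particular, it suffices to assume unconditionality in an
  arbitrary orthonormal basis, or invariance under a single suitable
  permutation of the entries. We also show that an isotropic log-concave matrix
  with no symmetry at all is close to the circular law in every system of
  coordinates, except those correlated with one of boundedly many exceptional
  systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an $n\times n$ matrix with eigenvalues $\lambda_1,\ldots,\lambda_n$
and singular values $s_1\ge\cdots\ge s_n$. We attach to it the probability
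measures $\nu_B=\frac1n\sum_i\delta_{\lambda_i}$ on $\C$ and
$\tilde\nu_B=\frac1n\sum_i\delta_{s_i}$ on $\R_+$. Random $n\times n$ matrices
$A_n$, defined on one probability space, satisfy the \emph{circular law} if
almost surely $\nu_{A_n/\sqrt n}$ converges weakly to the uniform measure
$\nu_{\mathrm c}$ on the unit disc. They satisfy the \emph{quarter-circle law}
if almost surely $\tilde\nu_{A_n/\sqrt n}$ converges weakly to the measure
$\nu_{\mathrm{qc}}$ with density $\pi^{-1}\sqrt{4-s^2}$ on $[0,2]$.

For i.i.d.\ entries of unit variance the circular law was proved by Tao and Vu
\cite{TV}, at the end of a long line of work which includes \cite{Girko,Bai}
and is surveyed in \cite{BC}. Independence can sometimes be traded for
convexity or for symmetry. The circular law is known for matrices with
independent log-concave rows \cite{Ad1,Ad2}, for uniform doubly stochastic
matrices \cite{Nguyen} and, under a moment assumption, for matrices with
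exchangeable entries \cite{ACW}.

A random vector in $\R^N$ is \emph{log-concave} if it has a density $e^{-V}$
with $V\colon\R^N\to\R\cup\{+\infty\}$ convex. It is \emph{isotropic} if it has
mean zero and covariance $\id$, and \emph{unconditional} in a given orthonormal
basis if its law is preserved by all changes of signs of the coordinates. We
apply these notions in the space $\cM_n$ of real $n\times n$ matrices, with the
scalar product $\langle x,y\rangle=\tr(xy^T)$. Our starting point is the
theorem of Adamczak and Chafa\"\i\ \cite{AC}: isotropic log-concave matrices
which are unconditional in the canonical basis satisfy the circular law. As
they point out, the symmetry assumption cannot simply be dropped. Densities
which depend only on the singular values may be log-concave and isotropic, and
lead to other limits, of single ring type \cite{FZ,GKZ}.

So the group of sign changes forces the circular law, while the group
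$O(n)\times O(n)$, acting on both sides, does not. The purpose of this paper is
to settle the question for every group. Let $\cO_n$ be the group of all linear
isometries of $\cM_n$, a copy of $O(n^2)$. Let $\cK_n\subset\cO_n$ consist of
the maps $x\mapsto UxV$ with $U,V\in O(n)$. For $g\in\cO_n$ put
\[
  \rho(g)=\max_{k\in\cK_n}\frac1{n^2}\tr(k^{-1}g)\in[0,1],
\]
where the trace is that of an operator on $\cM_n$. If $A$ is any isotropic
random matrix, then $\rho(g)$ is the largest correlation
$n^{-2}\E\langle gA,UAV\rangle$ between $gA$ and a two-sided rotation of $A$.

\begin{theorem}[Symmetries which force the circular law]\label{thm:main}
  For each $n$ let $G_n$ be a closed subgroup of $\cO_n$, with Haar probability
  measure $dg$. The following are equivalent.
  \begin{itemize}
  \item[(i)] $\int_{G_n}\rho(g)\,dg\to0$ as $n\to\infty$.
  \item[(ii)] Every sequence of isotropic log-concave random matrices $A_n$
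    with $G_n$-invariant laws satisfies the circular law.
  \item[(iii)] Every such sequence satisfies the quarter-circle law.
  \end{itemize}
\end{theorem}

Condition (i) can be tested by computing a single fourth moment, see Lemma
\ref{le:realign}. Here are some consequences. The theorem of \cite{AC} is the
case of the canonical basis in (a).

\begin{corollary}[Examples]\label{cor:examples}
  Isotropic log-concave random matrices $A_n$ satisfy the circular law in each
  of the following cases.
  \begin{itemize}
  \item[(a)] $A_n$ is unconditional in some orthonormal basis of $\cM_n$.
  \item[(b)] The law of $A_n$ is invariant under the shear
    $[x_{ij}]\mapsto[x_{i,j+i}]$, with indices modulo $n$.
  \item[(c)] The law of $A_n$ is invariant under entrywise multiplication by a
    group $G_n$ of $\pm1$ matrices, and only $o(n^4)$ quadruples $(i,j,k,l)$
    satisfy $S_{ij}S_{kj}S_{kl}S_{il}=1$ for all $S\in G_n$.
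  \end{itemize}
  For groups of sign changes the condition in (c) is also necessary. If
  $G_n\cap\cK_n$ has bounded index in $G_n$, in particular if $G_n$ has bounded
  order, then $G_n$ does not force the circular law.
\end{corollary}

The condition in (c) holds if $|G_n|\to\infty$ and the nontrivial elements of
$G_n$ are Hadamard matrices. When $n$ is a power of two, one may take
$S_{ij}=(-1)^{\mathrm{Tr}(aij)}$, where $i,j\in\mathbb F_n$, $\mathrm{Tr}$ is
the trace to $\mathbb F_2$, and $a$ runs over an additive subgroup of
$\mathbb F_n$. The $2^{n^2}$ symmetries used in \cite{AC} can therefore be
replaced by a number of symmetries which tends to infinity arbitrarily slowly.

The sufficiency of (i) comes from an estimate which involves no symmetry. For a
probability measure $\pi$ on $\cO_n$ let
\[
  \rho(\pi)=\iint\rho(gh^{-1})\,\pi(dg)\pi(dh).
\]
For the Haar measure of a group this is the integral in (i). Let $\Gamma$ be an
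$n\times n$ matrix with i.i.d.\ real standard Gaussian entries. Let
$d(\mu,\mu')$ be the bounded Lipschitz distance, that is the supremum of
$\int\varphi\,d(\mu-\mu')$ over $1$-Lipschitz functions with $|\varphi|\le1$.

\begin{theorem}[Universality in most systems of coordinates]\label{thm:direct}
  Let $A$ be any $n\times n$ isotropic log-concave random matrix, $\pi$ any
  probability measure on $\cO_n$, and $M$ a deterministic complex matrix with
  $\tr(MM^*)\le Kn$. Then
  \[
    \int\E\,d\big(\nu_{gA/\sqrt n+M},\ \E\nu_{\Gamma/\sqrt n+M}\big)\,\pi(dg)
    \le C_K\,\rho(\pi)^{c},
  \]
  where $c>0$ is an absolute constant and $C_K$ depends only on $K$.
\end{theorem}

An element of $\cO_n$ may be viewed as a way of arranging a vector of
$\R^{n^2}$ into a matrix. Since $\E\nu_{\Gamma/\sqrt n}\to\nu_{\mathrm c}$, the
next statement says that a log-concave vector has only boundedly many
essentially different arrangements which violate the circular law by a given
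amount.

\begin{corollary}[Boundedly many exceptions]\label{cor:finite}
  Let $\eps\in(0,1)$ and $\delta=(\eps/C)^C$, where $C$ is a large absolute
  constant. For every $n\times n$ isotropic log-concave random matrix $A$ there
  are $g_1,\ldots,g_m\in\cO_n$, with $0\le m\le1/\delta$, such that
  \[
    \E\,d\big(\nu_{gA/\sqrt n},\E\nu_{\Gamma/\sqrt n}\big)\le\eps
  \]
  for every $g\in\cO_n$ which satisfies $\rho(gg_i^{-1})\le\delta$ for all $i$.
\end{corollary}

The necessity of (i) follows from a converse to Theorem \ref{thm:direct}.
Recall that the integrals of $\log|z|$ against $\nu_{\mathrm c}$ and against
$\nu_{\mathrm{qc}}$ are both equal to $-1/2$.

\begin{theorem}[Counterexamples]\label{thm:converse}
  For every $\rho_0>0$ there is $\delta>0$ with the following property. Suppose
  that for infinitely many $n$ we are given a probability measure $\pi_n$ on
  $\cO_n$ with $\rho(\pi_n)\ge\rho_0$. Then there are isotropic log-concave
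  random matrices $A_n$ such that, along these values of $n$,
  \[
    \varliminf_{n\to\infty}
    \int\frac1n\E\log\big|\det(gA_n/\sqrt n)\big|\,\pi_n(dg)\ge-\frac12+\delta.
  \]
  If $\pi_n$ is the Haar measure of a group $G_n$, the law of $A_n$ can be
  taken $G_n$-invariant.
\end{theorem}

The potentials of these counterexamples are averages over $\pi_n$ of a function
of the singular values. In this sense the ensembles of single ring type are the
only obstruction to the circular law.

It is known that rearranging the entries of specific invariant ensembles can
produce the limits typical of independent entries. Aubrun and Nechita \cite{AN}
obtained the quarter-circle law for realigned random states. Mingo, Popa and
Szpojankowski \cite{MPS} gave conditions on a permutation of the entries under
which a permuted Haar unitary matrix is asymptotically circular in
$*$-moments. These works use explicit moment formulas, which are not available
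here, and they do not treat complex eigenvalues. As for invertibility,
Tikhomirov \cite{Tikh} and Fernandez, Livshyts and Mui \cite{FLM} proved sharp
bounds on the smallest singular value of square log-concave matrices, assuming
independent rows or columns, or unconditionality. We need bounds which hold
without these assumptions, but they may be far from sharp.

We use Girko's Hermitization, as presented in \cite{BC}. The main external
input is the Kannan--Lov\'asz--Simonovits (KLS) conjecture, which is now a
theorem \cite{BKL}. Two applications of the Poincar\'e inequality compare $A$
with $\Gamma$ in terms of the Euclidean norm of the third derivative of a test
function. For a regularized logarithmic determinant this gives an error of
order one. The gain comes from the fact that the third derivatives attached to
$g$ and $h$ are almost orthogonal when $\rho(gh^{-1})$ is small. To remove the
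regularization we replace the usual estimates on distances between rows by a
bound on the Fisher information of $A+\sigma\Gamma$. The counterexamples are
small Gibbs perturbations of $\Gamma$.

\subsection*{Outline}
Section \ref{sec:toolbox} collects the known results that we use. In Section
\ref{sec:reduction} we reduce Theorems \ref{thm:main} and \ref{thm:direct} and
the corollaries to Theorem \ref{thm:converse} and three lemmas. The lemmas are
proved in Section \ref{sec:lemmas}, and Theorem \ref{thm:converse} in Section
\ref{sec:converse}.

\subsection*{Notations}
Throughout $n\ge2$. The letters $C,c$ stand for positive absolute constants
whose values may change, and subscripts indicate dependence on parameters. We
write $|\cdot|$ for the Euclidean (Hilbert--Schmidt) norm of a vector, matrix
or multilinear form, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{*}$ for
the trace norm. For a multilinear form $T$ on $\cM_n$ and $g\in\cO_n$ we put
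$(T\circ g)(y_1,y_2,\ldots)=T(gy_1,gy_2,\ldots)$. This operation preserves
scalar products of forms. The matrix units are $E_{ij}$, the coefficients of
$g$ are $g_{ij,ab}=\langle E_{ij},gE_{ab}\rangle$, and $\tau\in\cO_n$ is the
transposition $x\mapsto x^T$. Finally
$\widehat B=\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$ is the
Hermitian matrix with eigenvalues $\pm s_i(B)$.

\section{Basic facts on log-concave measures and Gaussian
  matrices}\label{sec:toolbox}

Log-concavity is preserved by invertible linear maps and by convolution. The
following theorem is due to Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL},
who build on a criterion of Song and Zhang. See also \cite{BK}.

\begin{theorem}[KLS inequality]\label{thm:KLS}
  If $X$ is an isotropic log-concave random vector in $\R^N$, then
  $\Var f(X)\le C\,\E|\nabla f(X)|^2$ for every locally Lipschitz function $f$
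  with $\E f(X)^2<\infty$.
\end{theorem}

A Poincar\'e inequality implies exponential concentration \cite{GM}. Thus for
such $X$, every $L$-Lipschitz function $f$ and every $p\ge1$,
\begin{equation}\label{eq:conc}
  \|f(X)-\E f(X)\|_{L^p}\le CpL.
\end{equation}

The next statement is \cite[Theorem 4.1]{CFP} combined with Theorem
\ref{thm:KLS}.

\begin{theorem}[Central limit theorem in Wasserstein distance]\label{thm:CLT}
  Let $X_1,\ldots,X_m$ be i.i.d.\ isotropic log-concave random vectors in
  $\R^N$. Then $S=m^{-1/2}\sum_iX_i$ can be coupled with a standard Gaussian
  vector $Z$ so that $\E|S-Z|^2\le CN/m$.
\end{theorem}

For the counterexamples we need the Brascamp--Lieb inequality \cite{BL} and the
Cram\'er--Rao inequality, in the following form.

\begin{theorem}[Uniformly convex potentials]\label{thm:BL}
  Let $X$ have density $e^{-V}$, with $V$ smooth and
  $a\,\id\le\nabla^2V\le b\,\id$ for some $a,b>0$. Then
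  $\Var f(X)\le a^{-1}\E|\nabla f(X)|^2$ for locally Lipschitz $f$, and the
  covariance matrix of $X$ lies between $b^{-1}\id$ and $a^{-1}\id$.
\end{theorem}

For the three parts of the next theorem see \cite{Edelman}, \cite{BS} and
\cite{DS} respectively.

\begin{theorem}[Gaussian matrices]\label{thm:Gauss}
  As $n\to\infty$ we have $\E\nu_{\Gamma/\sqrt n}\to\nu_{\mathrm c}$ and
  $\E\tilde\nu_{\Gamma/\sqrt n}\to\nu_{\mathrm{qc}}$ weakly. Moreover
  $\p(\|\Gamma\|>3\sqrt n)\le e^{-n/2}$.
\end{theorem}

We also recall a few facts on the fourth Wiener chaos of $\Gamma$, see
\cite{Janson}. It is the eigenspace of
$\mathcal L=\Delta-\langle x,\nabla\rangle$ for the eigenvalue $-4$. It
contains the harmonic homogeneous polynomials of degree four and is orthogonal
to all polynomials of lower degree. If $[T]$ denotes the projection on this
space of the polynomial $T(x,x,x,x)$, where $T$ is a $4$-linear form, then
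$[T]\circ g=[T\circ g]$ and, by Wick's formula,
\begin{equation}\label{eq:Wick}
  \E\,[T](\Gamma)\,[T'](\Gamma)=\sum_{\omega\in S_4}\langle T,T'^{\omega}\rangle,
\end{equation}
where $T'^\omega$ is $T'$ with its arguments permuted by $\omega$.

Finally we use three facts of matrix analysis \cite{Bhatia}. The first is
Schur's inequality $\sum_i|\lambda_i(B)|^2\le|B|^2$. The second is the
Hoffman--Wielandt inequality $\sum_i(s_i(B)-s_i(B'))^2\le|B-B'|^2$. The third
follows from the Daleckii--Krein formula: if $\psi$ is smooth and even, then
$x\mapsto\sum_i\psi(s_i(x))=\frac12\tr\psi(\widehat x)$ is smooth on $\cM_n$,
and
\begin{equation}\label{eq:DK}
  \Big\|\nabla^2\sum_i\psi(s_i(x))\Big\|\le\sup|\psi''|.
\end{equation}

\section{Proof of the main results by reduction to determinant
  bounds}\label{sec:reduction}

For a complex $n\times n$ matrix $B$ and $\eta>0$ define
\[
  \ell_\eta(B)=\frac1{2n}\sum_{i=1}^n\log(s_i^2+\eta^2),\qquad
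  \kappa_\eta(B)=\frac1n\sum_{i=1}^n\frac{\eta^2}{s_i^2+\eta^2},
\]
and let $\ell_0(B)=\frac1n\log|\det B|$. The function $\kappa_\eta$ is a smooth
version of the proportion of singular values below $\eta$, and
\begin{equation}\label{eq:deriv}
  \partial_\eta\ell_\eta=\kappa_\eta/\eta.
\end{equation}
By the Hoffman--Wielandt inequality, for every complex matrix $M$,
\begin{equation}\label{eq:lip}
  x\mapsto\ell_\eta(x/\sqrt n+M)\quad\text{and}\quad
  x\mapsto\kappa_\eta(x/\sqrt n+M)\quad\text{are $\frac1{n\eta}$-Lipschitz.}
\end{equation}
Put
$m_0(t)=\int\frac{t}{s^2+t^2}\,\nu_{\mathrm{qc}}(ds)=\frac12(\sqrt{t^2+4}-t)$.
Since $\E\tilde\nu_{\Gamma/\sqrt n}$ has second moment one, Theorem
\ref{thm:Gauss} gives
\begin{equation}\label{eq:gausslimit}
  \lim_{n\to\infty}\E\ell_\eta(\Gamma/\sqrt n)
  =\frac12\int\log(s^2+\eta^2)\,\nu_{\mathrm{qc}}(ds)
  =-\frac12+\int_0^\eta m_0(t)\,dt.
\end{equation}

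Our first lemma replaces $\rho$ by quantities which are easier to compute. The
\emph{realignment} of $g\in\cO_n$ is the $n^2\times n^2$ matrix
$R(g)_{ia,jb}=g_{ij,ab}$. Note that $|R(g)|=n$. Let
$Q(y_1,y_2,y_3,y_4)=\tr(y_1y_2^Ty_3y_4^T)$ and set
\begin{equation}\label{eq:theta}
  r(g)=\frac{\|R(g)\|}{n},\qquad
  \theta(g)=\frac{\tr\big[(R(g)R(g)^T)^2\big]}{n^4}
  =\frac{\langle Q\circ g,Q\rangle}{n^4}.
\end{equation}
The two numerators in the definition of $\theta$ agree because both are the sum
of $g_{ij,ab}\,g_{kj,cb}\,g_{kl,cd}\,g_{il,ad}$ over all eight indices. We
define $r(\pi)$ from $r$ as $\rho(\pi)$ was defined from $\rho$.

\begin{lemma}[Realignment]\label{le:realign}
  For every $g\in\cO_n$,
  \[
    \frac1n\le r(g)\le1,\qquad \rho(g)\le r(g)\le3\rho(g)^{1/3},\qquad
    r(g)^4\le\theta(g)\le r(g)^2.
  \]
  In particular, condition (i) is equivalent to $\int_{G_n}\theta(g)\,dg\to0$.
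\end{lemma}

In the next two lemmas $A$ is an arbitrary $n\times n$ isotropic log-concave
random matrix, and $M$ is an arbitrary deterministic complex matrix.

\begin{lemma}[Comparison with the Gaussian matrix]\label{le:comparison}
  For every probability measure $\pi$ on $\cO_n$ and every $\eta>0$,
  \[
    \int\big|\E\ell_\eta(gA/\sqrt n+M)-\E\ell_\eta(\Gamma/\sqrt n+M)\big|\,\pi(dg)
    \le C\eta^{-3}\,r(\pi)^{1/2}.
  \]
\end{lemma}

\begin{lemma}[Small singular values]\label{le:small}
  Let $B=A/\sqrt n+M$. For all $\eta\in(0,1]$ and $p\ge1$,
  \begin{itemize}
  \item[(a)] $\E\kappa_\eta(B)\le C(\eta^{2/9}+n^{-1})$;
  \item[(b)] $0\le\E\ell_\eta(B)-\E\ell_0(B)\le C(\eta^{2/9}+n^{-1/10})$;
  \item[(c)] $\|\ell_0(B)-\E\ell_0(B)\|_{L^p}\le C_p\,n^{-1/10}$.
  \end{itemize}
\end{lemma}

To pass from determinants to eigenvalues, let
$U_\mu(z)=\int\log|z-w|\,\mu(dw)$. Then $\Delta U_\mu=2\pi\mu$ in the sense of
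distributions, and $U_{\nu_B}(z)=\ell_0(B-z\id)$. For probability measures
$\mu,\mu'$ with finite second moments and any $L\ge1$,
\begin{equation}\label{eq:smoothing}
  d(\mu,\mu')\le\frac{C}{L^{2}}\Big(1+\int|z|^2\,d(\mu+\mu')\Big)
  +CL^2\int_{|z|\le3L}|U_\mu-U_{\mu'}|\,dz,
\end{equation}
where $dz$ is the area measure. Indeed, take a $1$-Lipschitz $\varphi$ with
$|\varphi|\le1$. Multiply it by a $1$-Lipschitz cutoff which equals one for
$|z|\le L$ and zero for $|z|\ge2L$, and mollify at scale $L^{-2}$. The resulting
function $\psi$ vanishes for $|z|\ge3L$ and satisfies $|\Delta\psi|\le CL^2$
and $|\varphi-\psi|\le CL^{-2}(1+|z|^2)$. Integrating $\Delta\psi$ against
$U_\mu-U_{\mu'}$ gives \eqref{eq:smoothing}.

\begin{proof}[Proof of Theorem \ref{thm:direct}]
  Write $r=r(\pi)\in[1/n,1]$. Lemma \ref{le:small} applies to $\Gamma$ and to
  each $gA$. Together with Lemma \ref{le:comparison}, it gives for every
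  $z\in\C$ and $\eta\in(0,1]$
  \begin{multline*}
    \int\E\big|\ell_0(gA/\sqrt n+M-z\id)-\E\ell_0(\Gamma/\sqrt n+M-z\id)\big|\,\pi(dg)\\
    \le C\big(\eta^{-3}r^{1/2}+\eta^{2/9}+n^{-1/10}\big).
  \end{multline*}
  For $\eta=r^{9/58}$ the right-hand side is at most $Cr^{1/29}$. By Schur's
  inequality, the expected second moments of the spectral measures are at most
  $1+K$. Hence \eqref{eq:smoothing} bounds the integral in the theorem by
  $C_KL^{-2}+CL^4r^{1/29}$. The choice $L^{-6}=r^{1/29}$ gives $C_Kr^{1/87}$.
  Finally $r\le3\rho(\pi)^{1/3}$ by Lemma \ref{le:realign} and Jensen's
  inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
  Call $g$ bad if the expected distance in the statement exceeds $\eps$.
  Suppose that $g_1,\ldots,g_m$ are bad and that $\rho(g_ig_j^{-1})\le\delta$
  for $i\ne j$. The uniform measure $\pi$ on them has $\rho(\pi)\le\delta+1/m$.
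  Theorem \ref{thm:direct} gives $\eps<C(\delta+1/m)^c$, and our choice of
  $\delta$ forces $m\le1/\delta$. Take a maximal family of this kind. Since
  $\rho(g^{-1})=\rho(g)$, every bad $g$ has $\rho(gg_i^{-1})>\delta$ for some
  $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Assume (i), let $A_n$ be as in (ii), and write $B_n=A_n/\sqrt n$. Theorem
  \ref{thm:direct}, with $\pi$ the Haar measure of $G_n$, and Theorem
  \ref{thm:Gauss} show that $\E\nu_{B_n}\to\nu_{\mathrm c}$. By
  \eqref{eq:conc}, $|A_n|^2/n^2$ is bounded in every $L^p$ and tends to one
  almost surely. So \eqref{eq:smoothing}, Lemma \ref{le:small}(c) and
  Minkowski's inequality give
  \[
    \|d(\nu_{B_n},\E\nu_{B_n})\|_{L^p}\le C_p\big(L^{-2}+L^4n^{-1/10}\big)
    \le C_p\,n^{-1/30}
  \]
  for $L=n^{1/60}$. Taking $p=60$ and using the Borel--Cantelli lemma we get
  (ii).

  In the same way Lemma \ref{le:comparison}, \eqref{eq:conc} and \eqref{eq:lip}
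  show that almost surely, for all rational $\eta>0$, $\ell_\eta(B_n)$
  converges to the limit in \eqref{eq:gausslimit}. The measures
  $\tilde\nu_{B_n}$ almost surely have bounded second moments. Each of their
  limit points therefore gives the same integral as $\nu_{\mathrm{qc}}$ to
  $\log(s^2+\eta^2)$, for every $\eta>0$. Differentiating in $\eta$ identifies
  the Stieltjes transform of the law of $s^2$, and (iii) follows.

  Now assume that (i) fails, so that $\int_{G_n}\rho\ge\rho_0>0$ for infinitely
  many $n$. For these $n$ take $A_n$ from Theorem \ref{thm:converse}, and for
  the others take $A_n$ Gaussian. We have
  \[
    \E\ell_0(B_n)=\int\log|z|\ \E\nu_{B_n}(dz)=\int\log s\ \E\tilde\nu_{B_n}(ds).
  \]
  Both measures have second moment at most one, and on such measures
  $\mu\mapsto\int\log|z|\,d\mu$ is weakly upper semicontinuous. Hence each of
  (ii) and (iii) would imply $\varlimsup\E\ell_0(B_n)\le-1/2$. This contradicts
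  Theorem \ref{thm:converse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
  In each case we compute $\int\theta(g)\,dg$.

  (a) Let $(e_u)$ be the basis. Averaging \eqref{eq:theta} over the signs, we
  find that $n^4\int\theta$ is the sum of $Q(e_{u_1},\ldots,e_{u_4})^2$ over
  the quadruples in which every index occurs an even number of times. These
  values of $Q$ are at most one in modulus, and
  \[
    |Q(e_u,e_v,e_u,e_v)|\le Q(e_u,e_v,e_v,e_u)=|e_ue_v^T|^2,\qquad
    Q(e_u,e_u,e_v,e_v)=|e_u^Te_v|^2.
  \]
  The sums $\sum_ue_ue_u^T$ and $\sum_ue_u^Te_u$ do not depend on the basis, so
  they equal $n\,\id$. Thus $\sum_{u,v}|e_ue_v^T|^2=\sum_{u,v}|e_u^Te_v|^2=n^3$,
  and $\int\theta\le3/n$.

  (b) For the $q$-th power of the shear, $\theta$ is the proportion of pairs
  $(i,k)$ with $q(i-k)\equiv0$ modulo $n$, which is $\gcd(q,n)/n$. The average
  over $q$ is at most $n^{-1}$ times the number of divisors of $n$, hence at
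  most $2/\sqrt n$.

  (c) Here $\theta(S)=n^{-4}\sum S_{ij}S_{kj}S_{kl}S_{il}$. Each summand is a
  character of $G_n$, so $\int\theta$ is exactly the proportion of quadruples
  described in (c).

  For the last assertion, $\rho=1$ on $\cK_n$. Thus $\int_{G_n}\rho$ is at least
  the inverse of the index.
\end{proof}

\begin{remark}
  We have not tried to optimize the exponents. All constants in the proof of
  Theorem \ref{thm:direct} depend polynomially on the constant in Theorem
  \ref{thm:KLS}. Parts (a) and (b) of Corollary \ref{cor:examples} therefore
  need only Klartag's earlier logarithmic bound \cite{Klartag}. The
  dimension-free bound is what allows an arbitrarily slow decay in (i).
\end{remark}

\section{Proof of the realignment and determinant bounds}\label{sec:lemmas}

In this section $N=n^2$. We begin with the algebraic lemma.

\begin{proof}[Proof of Lemma \ref{le:realign}]
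  The matrix $R=R(g)$ has size $n^2$ and $|R|=n$. This gives the first and the
  last pair of inequalities. If $k$ is the map $x\mapsto UxV^T$, that is
  $k=U\otimes V$, then $\tr(k^Tg)=\langle U,RV\rangle$, where $U,V\in\cM_n$ are
  regarded as vectors. Orthogonal matrices have Euclidean norm $\sqrt n$, so
  $\rho\le r$. The same identity shows that for all $U,V\in\cM_n$,
  \[
    |\langle U,RV\rangle|\le n^2\rho\,\|U\|\|V\|,\qquad
    |\langle U,RV\rangle|\le\|U\|_*\|V\|_*.
  \]
  The first bound holds because the unit ball of the operator norm is the
  convex hull of $O(n)$, and the second because $\|g\|=1$.

  Now let $|U|=|V|=\sqrt n$ and $L>0$. Write $U=U'+U''$, where $U''$ is the
  part of the singular value decomposition with singular values above $L$. Then
  $\|U'\|\le L$, $\|U'\|_*\le\|U\|_*\le n$ and $\|U''\|_*\le n/L$. Splitting $V$
  in the same way we get
  \[
    \langle U,RV\rangle=\langle U',RV'\rangle+\langle U'',RV\rangle
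    +\langle U',RV''\rangle\le n^2(L^2\rho+2/L).
  \]
  Hence $r\le L^2\rho+2/L$ for every $L>0$, which implies $r\le3\rho^{1/3}$.
\end{proof}

The first step of the next proof is an elementary form of the bounds given by
Stein kernels under a Poincar\'e inequality \cite{CFP,Fathi}.

\begin{proof}[Proof of Lemma \ref{le:comparison}]
  \noindent\textit{Step 1. A general comparison.} We claim that if
  $f\colon\cM_n\to\R$ is smooth, with bounded derivatives of orders one, two and
  three, then
  \begin{equation}\label{eq:stein}
    |\E f(A)-\E f(\Gamma)|\le Cn\,\sup_x|D^3f(x)|.
  \end{equation}
  Let $F\colon\cM_n\to\cM_n$ have bounded first and second derivatives. Put
  $J=\E DF(A)$ and $F_0(x)=F(x)-\E F(A)-Jx$. Both $F_0(A)$ and $DF_0(A)$ have
  mean zero. Applying Theorem \ref{thm:KLS} twice, coordinate by coordinate, we
  get $\E|F_0(A)|^2\le C\sup|D^2F|^2$. By isotropy,
  $\E\langle A,JA\rangle=\tr J=\E\dv F(A)$ and $\E|A|^2=n^2$. Therefore
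  \begin{equation}\label{eq:stein2}
    |\E\langle A,F(A)\rangle-\E\dv F(A)|=|\E\langle A,F_0(A)\rangle|
    \le Cn\sup|D^2F|.
  \end{equation}
  Take $\Gamma$ independent of $A$ and let
  $F_t(x)=(\nabla f)(\sqrt t\,x+\sqrt{1-t}\,\Gamma)$. Gaussian integration by
  parts gives, for $0<t<1$,
  \[
    \frac d{dt}\E f(\sqrt t\,A+\sqrt{1-t}\,\Gamma)
    =\frac1{2\sqrt t}\big(\E\langle A,F_t(A)\rangle-\E\dv F_t(A)\big).
  \]
  Since $|D^2F_t|\le t\sup|D^3f|$, we obtain \eqref{eq:stein} by using
  \eqref{eq:stein2} conditionally on $\Gamma$ and integrating in $t$.

  \medskip
  \noindent\textit{Step 2. Almost orthogonality of cyclic forms.} By a
  \emph{cyclic form} we mean a trilinear form on $\cM_n$ given by
  \[
    T(y_1,y_2,y_3)=\tr(y_1^{\circ}P_1\,y_2^{\circ}P_2\,y_3^{\circ}P_3),
  \]
  or by the same expression with $y_2$ and $y_3$ exchanged. Here the $P_j$ are
  real matrices with $\|P_j\|\le1$, and each $y_j^\circ$ is either $y_j$ or
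  $y_j^T$. The order of the arguments and the positions of the transposes make
  up the \emph{type} of $T$. We claim that if $T,T'$ have the same type, then
  \begin{equation}\label{eq:orth}
    |\langle T\circ g,T'\circ h\rangle|\le n^3\,r(gh^{-1}),\qquad g,h\in\cO_n.
  \end{equation}
  The scalar product equals $\langle T\circ w,T'\rangle$ with $w=gh^{-1}$. It
  does not change if we exchange two arguments in both forms, so we may assume
  that the order is $1,2,3$. If there are no transposes, then with indices $j$
  taken modulo $3$,
  \[
    \langle T\circ w,T'\rangle
    =\sum_{a,b,a',b'}\ \prod_{j=1}^3
    w_{a_jb_j,a'_jb'_j}\,(P_j)_{b_ja_{j+1}}(P'_j)_{b'_ja'_{j+1}}
    =\tr\prod_{j=1}^3R(w)(P_j\otimes P'_j).
  \]
  A transpose in the $j$-th place replaces $w$ by $\tau w\tau$ in the $j$-th
  factor, and $R(\tau w\tau)=R(w)^T$. In all cases the trace is at most
  $\|R(w)\|\,|R(w)|^2=n^3r(w)$ in modulus.

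  \medskip
  \noindent\textit{Step 3. Conclusion of the proof.} Let
  $f(x)=\ell_\eta(B)=\frac1{2n}\log|\det(\widehat B-i\eta\id)|$, where
  $B=x/\sqrt n+M$. The resolvent $\mathbf G=(\widehat B-i\eta\id)^{-1}$ has norm
  at most $1/\eta$. So the derivatives of $f$ of positive order are bounded, and
  \[
    D^3f(x)(y_1,y_2,y_3)=\frac1{2n^{5/2}}\,\Re\tr\big(
    \widehat y_1\mathbf G\widehat y_2\mathbf G\widehat y_3\mathbf G
    +\widehat y_1\mathbf G\widehat y_3\mathbf G\widehat y_2\mathbf G\big).
  \]
  Split $\mathbf G$ into its four blocks, and each block into its entrywise real
  and imaginary parts. This gives
  $D^3f(x)=\frac12n^{-5/2}\eta^{-3}\sum_{q=1}^{64}T_{q,x}$, where $T_{q,x}$ is a
  cyclic form, continuous in $x$, whose type depends only on $q$.

  Let $\varsigma(g)$ be the sign of $\E f(gA)-\E f(\Gamma)$ and put
  $\bar f(x)=\int\varsigma(g)f(gx)\,\pi(dg)$. As $g\Gamma$ has the law of
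  $\Gamma$, the integral in the lemma equals $\E\bar f(A)-\E\bar f(\Gamma)$. By
  \eqref{eq:orth}, for every $x$ and $q$,
  \[
    \Big|\int\varsigma(g)\,T_{q,gx}\circ g\ \pi(dg)\Big|^2\le n^3r(\pi).
  \]
  Hence $|D^3\bar f(x)|\le Cn^{-1}\eta^{-3}r(\pi)^{1/2}$, and \eqref{eq:stein}
  applied to $\bar f$ ends the proof.
\end{proof}

The proof of Lemma \ref{le:small} requires two auxiliary results. If a random
matrix $Y$ has a smooth positive density $e^{-V}$, we call $\nabla V(Y)$ its
\emph{score}. For any matrix independent of $\Gamma$, the score of its sum with
$\sigma\Gamma$ has second moment at most $N/\sigma^2$. For isotropic
log-concave matrices we gain a power of $\sigma$. The use of convexity in the
proof is in the spirit of Cover and Zhang \cite{CZ}.

\begin{lemma}[Fisher information after smoothing]\label{le:fisher}
  Let $A$ be isotropic, log-concave and independent of $\Gamma$, and let
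  $0<\sigma\le1$. Then the score $\xi$ of $Y=A+\sigma\Gamma$ satisfies
  $\E|\xi|^2\le CN\sigma^{-4/3}$. The total variation distance between the laws
  of $A$ and $Y$ is at most $CN\sigma^{2/3}$.
\end{lemma}

\begin{proof}
  Let $p_\sigma=e^{-V}$ be the density of $Y$. The function $V$ is smooth and
  convex, and $V(Y)$ is integrable. Differentiating the convolution gives
  $\xi=\sigma^{-1}\E(\Gamma\,|\,Y)$. With $I=\E|\xi|^2$ it follows that
  \[
    \E\langle\xi,Y\rangle=N,\qquad\E\langle\xi,\Gamma\rangle=\sigma I.
  \]
  Let $Y'$ have the law of $Y$ and be coupled with $Y$ in any way. Taking
  expectations in $\langle\xi,Y'-Y\rangle\le V(Y')-V(Y)$ we get
  \begin{equation}\label{eq:coupling}
    \E\langle\xi,Y'\rangle\le N.
  \end{equation}
  By Theorem \ref{thm:CLT}, after enlarging the probability space we can find
  copies $Y_1,\ldots,Y_m$ of $Y$ such that
  $S=(m(1+\sigma^2))^{-1/2}\sum_iY_i$ satisfies $\E|S-\Gamma|^2\le CN/m$.
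  Applying \eqref{eq:coupling} to each $Y_i$ we obtain
  \[
    \sigma I=\E\langle\xi,S\rangle+\E\langle\xi,\Gamma-S\rangle
    \le\sqrt m\,N+C\sqrt{IN/m}.
  \]
  For $J=\sigma^2I/N$ this reads $J\le\sigma\sqrt m+C\sqrt{J/m}$, whence
  $J\le2\sigma\sqrt m+C/m$. The choice $m=\lceil\sigma^{-2/3}\rceil$ gives
  $J\le C\sigma^{2/3}$, which is the first claim.

  Next, $\Delta p_\sigma=(|\nabla V|^2-\Delta V)p_\sigma$ has integral zero and
  $\Delta V\ge0$. Thus $\int|\Delta p_\sigma|\le2I$. Since
  $\partial_\sigma p_\sigma=\sigma\Delta p_\sigma$ and $p_\sigma$ tends in $L^1$
  to the density $p_0$ of $A$ as $\sigma\to0$, we conclude that
  $\int|p_\sigma-p_0|\le CN\int_0^\sigma t^{-1/3}\,dt\le CN\sigma^{2/3}$.
\end{proof}

The second result is a one-sided form of the usual loop equation. It will be
used again in Section \ref{sec:converse}.

\begin{lemma}[Integration by parts]\label{le:ibp}
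  Let $Y$ be a random element of $\cM_n$ with a smooth positive density and a
  square integrable score $\xi$. For a complex matrix $M$ and $\eta>0$ put
  $B=Y/\sqrt n+M$, $W=(B^*B+\eta^2\id)^{-1}B^*$ and
  $\bar\kappa=\E\kappa_\eta(B)$. Then
  \[
    \E|W|^2\le\frac{n\bar\kappa}{\eta^2}\qquad\text{and}\qquad
    \bar\kappa^2\le\frac{\bar\kappa}n+\frac{\eta^2}{n^{3/2}}\,\Re\,\E\tr(\xi W).
  \]
\end{lemma}

\begin{proof}
  Let $q=\sum_i(s_i^2+\eta^2)^{-1}=n\kappa_\eta(B)/\eta^2$. Then
  $|W|^2=\sum_is_i^2(s_i^2+\eta^2)^{-2}\le q$, which gives the first bound. The
  differential of $W$ is
  \[
    dW=\eta^2(B^*B+\eta^2\id)^{-1}\,dB^*\,(BB^*+\eta^2\id)^{-1}-W\,dB\,W.
  \]
  Taking $dB=E_{ab}/\sqrt n$ we find
  \[
    \sqrt n\,\sum_{a,b}\frac{\partial W_{ba}}{\partial Y_{ab}}
    =\eta^2q^2-\sum_{a,b}W_{ba}^2.
  \]
  As $W$ and its first derivatives are bounded, we may integrate by parts, and
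  the left-hand side has expectation $\sqrt n\,\E\tr(\xi W)$. Hence
  $\eta^2\E q^2\le\E q+\sqrt n\,\Re\,\E\tr(\xi W)$. It remains to multiply by
  $\eta^2/n^2$ and to use Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:small}]
  Let $\Gamma$ be independent of $A$.

  \medskip
  \noindent\textit{Step 1. Count of small singular values.} Apply Lemma
  \ref{le:ibp} to $Y=A+\eta\Gamma$. The corresponding matrix is
  $B'=B+\eta\Gamma/\sqrt n$. By the Cauchy--Schwarz inequality and Lemma
  \ref{le:fisher}, $\bar\kappa=\E\kappa_\eta(B')$ satisfies
  \[
    \bar\kappa^2\le\frac{\bar\kappa}n
    +\frac{\eta^2}{n^{3/2}}\cdot Cn\eta^{-2/3}\cdot\frac{\sqrt{n\bar\kappa}}{\eta}
    =\frac{\bar\kappa}n+C\eta^{1/3}\sqrt{\bar\kappa}.
  \]
  Thus $\bar\kappa\le2/n+C\eta^{2/9}$. The event $\|\Gamma\|\le3\sqrt n$ is
  independent of $A$ and has probability at least $1/2$. On this event
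  $s_i(B')\le s_i(B)+3\eta$, so that $\kappa_\eta(B)\le19\kappa_\eta(B')$. This
  proves (a).

  \medskip
  \noindent\textit{Step 2. Smallest singular value.} Let $0<\sigma\le1$ and
  $Z=A+\sigma\Gamma+\sqrt nM$. This matrix is almost surely invertible. If
  $s_n(Z)\le t$, then $|(Z^{-1})_{ba}|\ge1/(nt)$ for some $a,b$. By Cramer's
  rule, when $(Z^{-1})_{ba}\neq0$ its inverse is $Z_{ab}$ plus a function of the
  other entries of $Z$. Conditioning on everything except $\Gamma_{ab}$ and
  taking a union bound, we get $\p(s_n(Z)\le t)\le n^3t/\sigma$. By Lemma
  \ref{le:fisher}, for $0<t\le1$ and $\sigma=t^{3/5}$,
  \[
    \p(s_n(B)\le t)\le Cn^2\sigma^{2/3}+n^{7/2}t/\sigma\le Cn^4t^{2/5}.
  \]
  Therefore $\Lambda=1+\log^+(1/s_n(B))$ satisfies
  $\|\Lambda\|_{L^p}\le C_p\log n$.

  \medskip
  \noindent\textit{Step 3. Conclusion of the proof.} Put $\eta_0=n^{-1/2}$.
  Considering separately $s\ge\eta_0$ and $s<\eta_0$, we see that
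  \[
    \frac12\log\Big(1+\frac{\eta_0^2}{s^2}\Big)
    \le2\Big(1+\log^+\frac1s\Big)\frac{\eta_0^2}{s^2+\eta_0^2}.
  \]
  So $0\le\ell_{\eta_0}(B)-\ell_0(B)\le2\Lambda\kappa_{\eta_0}(B)$. By (a),
  \eqref{eq:conc} and \eqref{eq:lip} we have
  $\|\kappa_{\eta_0}(B)\|_{L^{2p}}\le C_pn^{-1/9}$. H\"older's inequality now
  gives
  \begin{equation}\label{eq:tiny}
    \|\ell_{\eta_0}(B)-\ell_0(B)\|_{L^p}\le C_pn^{-1/9}\log n\le C_pn^{-1/10}.
  \end{equation}
  Moreover $\|\ell_{\eta_0}(B)-\E\ell_{\eta_0}(B)\|_{L^p}\le C_pn^{-1/2}$, again
  by \eqref{eq:conc} and \eqref{eq:lip}. This proves (c). For $\eta\le\eta_0$,
  part (b) follows from \eqref{eq:tiny} by monotonicity. For $\eta>\eta_0$ we
  use in addition \eqref{eq:deriv} and (a), which give
  \[
    \E\ell_\eta(B)-\E\ell_{\eta_0}(B)
    =\int_{\eta_0}^\eta\E\kappa_t(B)\,\frac{dt}t\le C\eta^{2/9}.\qedhere
  \]
\end{proof}

\section{Construction of the counterexamples}\label{sec:converse}

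We shall tilt the Gaussian measure by an averaged and truncated version of the
quartic polynomial
\[
  H(x)=\tr\big[(xx^T)^2\big]-c_n|x|^4,\qquad c_n=\frac{2n+1}{n^2+2}.
\]
It is $\cK_n$-invariant. It is also harmonic, because
$\Delta\tr[(xx^T)^2]=4(2n+1)|x|^2$ and $\Delta|x|^4=4(n^2+2)|x|^2$. The first
lemma shows how much of $H$ survives a change of coordinates.

\begin{lemma}[Correlations of the quartic]\label{le:quartic}
  For $g\in\cO_n$ let $\alpha(g)=\E[H(g\Gamma)H(\Gamma)]/\E H(\Gamma)^2$. For
  large $n$ we have $\alpha(g)\ge\rho(g)^4-C/n$. Moreover, for every square
  integrable $\cK_n$-invariant function $F$,
  \[
    \E[F(\Gamma)H(g\Gamma)]=\alpha(g)\,\E[F(\Gamma)H(\Gamma)].
  \]
\end{lemma}

\begin{proof}
  As $H$ lies in the fourth chaos, $H=[Q]-c_n[Q_0]$, where
  $Q_0=\langle y_1,y_2\rangle\langle y_3,y_4\rangle$. We have $|Q|=|Q_0|=n^2$
  and $c_n\le3/n$, so \eqref{eq:Wick} gives, uniformly in $g$,
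  \[
    \E[H(g\Gamma)H(\Gamma)]=\sum_{\omega\in S_4}\langle Q\circ g,Q^\omega\rangle+O(n^3).
  \]
  Consider the pairings $\mathsf a=14|23$, $\mathsf b=12|34$ and
  $\mathsf c=13|24$. Let $Q_{\mathsf{pq}}$ be the form which contracts the row
  indices of its arguments along $\mathsf p$ and the column indices along
  $\mathsf q$. Then $Q=Q_{\mathsf{ab}}$ and
  $Q_{\mathsf{qp}}=Q_{\mathsf{pq}}\circ\tau$. Each of the six forms with
  $\mathsf p\ne\mathsf q$ occurs four times among the $Q^\omega$. By
  \eqref{eq:theta},
  \[
    \langle Q\circ g,Q_{\mathsf{ab}}\rangle=n^4\theta(g),\qquad
    \langle Q\circ g,Q_{\mathsf{ba}}\rangle=n^4\theta(g\tau).
  \]
  For $u=(j,j')$ let $Z_u$ be the matrix $[g_{ij,i'j'}]_{i,i'}$. Orthogonality
  of $g$ gives $\sum_uZ_u^TZ_u=n\,\id$. We have
  \[
    \langle Q\circ g,Q_{\mathsf{cb}}\rangle
    =\sum g_{ij,i'j'}\,g_{kj,k'j'}\,g_{kl,i'l'}\,g_{il,k'l'}
    =\sum_{u,v}\tr\big[(Z_uZ_v^T)^2\big],
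  \]
  and this is at most $\sum_{u,v}|Z_uZ_v^T|^2=n^3$ in modulus. The same bound
  holds for $Q_{\mathsf{bc}}$, $Q_{\mathsf{ca}}$ and $Q_{\mathsf{ac}}$. Indeed,
  exchanging the second and the fourth argument swaps $\mathsf a$ with
  $\mathsf b$ and fixes $\mathsf c$, so these cases reduce to the previous one
  with $g$ replaced by $g\tau$, $\tau g$ and $\tau g\tau$. Altogether
  \[
    \E[H(g\Gamma)H(\Gamma)]=4n^4\big(\theta(g)+\theta(g\tau)\big)+O(n^3).
  \]
  Since $\theta(\id)=1$ and $\theta(\tau)=n^{-2}$, we get
  $\alpha(g)=\theta(g)+\theta(g\tau)+O(1/n)$. The first claim now follows from
  Lemma \ref{le:realign}.

  In the second claim we may replace $H(gx)$ by $\int_{\cK_n}H(gkx)\,dk$. This
  is a harmonic, homogeneous and $\cK_n$-invariant quartic polynomial.
  Restriction to diagonal matrices shows that the invariant homogeneous
  quartics are spanned by $\tr[(xx^T)^2]$ and $|x|^4$. So our polynomial is a
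  multiple of $H$, and taking $F=H$ shows that the factor is $\alpha(g)$.
\end{proof}

The second lemma controls the effect of a tilt, with an error which does not
grow with the dimension.

\begin{lemma}[Linear response]\label{le:response}
  Let $\Phi$ be an even, smooth and bounded function on $\cM_n$, with bounded
  derivatives and with $\|\nabla^2\Phi\|\le1$. For $0\le\eps\le1/2$ let
  $\E_\eps$ and $\Cov_\eps$ refer to the probability measure with density
  proportional to $\exp(-|x|^2/2+\eps\Phi(x))$. If $F$ is even and smooth and
  $\|\nabla^2F\|\le L/n^2$, then
  \[
    |\E_\eps F-\E_0F-\eps\,\Cov_0(F,\Phi)|\le CL\eps^2.
  \]
\end{lemma}

\begin{proof}
  Let
  $\Theta(x)=\int_0^\infty\big(\E\Phi(e^{-t}x+\sqrt{1-e^{-2t}}\,\Gamma)-\E_0\Phi\big)\,dt$.
  Then $\Theta$ is even, $\|\nabla^2\Theta\|\le1$, and
  $-\mathcal L\Theta=\Phi-\E_0\Phi$. Put $u=\langle\nabla F,\nabla\Theta\rangle$
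  and $v=\langle\nabla\Phi,\nabla\Theta\rangle$. The gradient of an even
  function vanishes at the origin, so
  \[
    |\nabla F|,|\nabla u|\le2L|x|/n^2,\qquad|\nabla\Phi|,|\nabla v|\le2|x|.
  \]
  The tilted measure is centered. By Theorem \ref{thm:BL} it has Poincar\'e
  constant at most $2$, and $\E_\eps|x|^2\le2n^2$. Consequently
  \begin{equation}\label{eq:covs}
    |\Cov_\eps(F,v)|\le CL,\qquad
    \Big|\frac d{d\eps}\E_\eps u\Big|=|\Cov_\eps(u,\Phi)|\le CL.
  \end{equation}
  The generator $\mathcal L_\eps=\mathcal L+\eps\langle\nabla\Phi,\nabla\rangle$
  is symmetric for the tilted measure, and
  $\Phi-\E_0\Phi=-\mathcal L_\eps\Theta+\eps v$. Integrating by parts we get
  \[
    \frac d{d\eps}\E_\eps F=\Cov_\eps(F,\Phi)=\E_\eps u+\eps\,\Cov_\eps(F,v).
  \]
  By \eqref{eq:covs} this differs from its value at $\eps=0$ by at most
  $CL\eps$. One more integration proves the lemma.
\end{proof}

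\begin{proof}[Proof of Theorem \ref{thm:converse}]
  Write $\pi=\pi_n$. We use two small parameters $\eta$ and $\eps$, which will
  depend only on $\rho_0$. The constants $C,c$ do not depend on them, and $o(1)$
  refers to $n\to\infty$ with $\eta,\eps$ fixed. We first tilt the Gaussian
  measure so as to increase the regularized determinant. We then restore
  isotropy, and finally check that the gain survives the removal of the
  regularization. Set
  \[
    F(x)=\ell_\eta(x/\sqrt n),\qquad\bar F(x)=\int F(gx)\,\pi(dg).
  \]
  Both functions are even and $1/(n\eta)$-Lipschitz. By \eqref{eq:DK} their
  Hessians have norm at most $1/(n\eta)^2$.

  \medskip
  \noindent\textit{Step 1. The quartic is correlated with the determinant.} We
  have
  \[
    \nabla F(x)=n^{-1}(xx^T+n\eta^2\id)^{-1}x,\qquad
    \nabla H(x)=4(xx^T-c_n|x|^2\id)\,x.
  \]
  Let $s_i$ be the singular values of $\Gamma/\sqrt n$. Since
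  $\mathcal LH=-4H$,
  \begin{align*}
    \frac1n\E[F(\Gamma)H(\Gamma)]
    &=\frac1{4n}\E\langle\nabla F(\Gamma),\nabla H(\Gamma)\rangle
    =\frac1{n^2}\E\sum_i\frac{s_i^2}{s_i^2+\eta^2}\big(ns_i^2-c_n|\Gamma|^2\big)\\
    &\le1-nc_n\,\E\Big[\frac{|\Gamma|^2}{n^2}\big(1-\kappa_\eta(\Gamma/\sqrt n)\big)\Big].
  \end{align*}
  Here $nc_n\to2$ and $|\Gamma|^2/n^2\to1$ in $L^1$. By Lemma \ref{le:small}(a),
  if $\eta$ is below an absolute constant and $n$ is large, then
  \begin{equation}\label{eq:FH}
    n^{-1}\E[F(\Gamma)H(\Gamma)]\le-1/2.
  \end{equation}

  \medskip
  \noindent\textit{Step 2. The tilt.} Fix an even function
  $\chi\in C_c^\infty(\R)$ with $\chi(s)=s^4$ for $|s|\le3$, and let
  \[
    \phi(x)=-n\sum_i\chi\big(s_i(x)/\sqrt n\big)+c_nn^3\,\chi(|x|/n).
  \]
  This function is even and smooth, and it is bounded together with its
  derivatives. We have $\|\nabla^2\phi\|\le C$, by \eqref{eq:DK} for the first
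  term and by $nc_n\le3$ for the second. Moreover $\phi=-H/n$ when
  $\|x\|\le3\sqrt n$. Since $|\phi|\le Cn^2$ and $|H|\le C|x|^4$, Theorem
  \ref{thm:Gauss} gives
  \begin{equation}\label{eq:cutoff}
    \|\phi(\Gamma)+H(\Gamma)/n\|_{L^2}=o(1).
  \end{equation}
  Put $\Phi(x)=c_*\int\phi(hx)\,\pi(dh)$, where the absolute constant $c_*>0$ is
  chosen so that $\|\nabla^2\Phi\|\le1$. The function $F$ is $\cK_n$-invariant.
  By \eqref{eq:cutoff}, Lemma \ref{le:quartic}, \eqref{eq:FH} and Jensen's
  inequality,
  \begin{align*}
    \Cov_0(\bar F,\Phi)
    &=-\frac{c_*}n\,\E[F(\Gamma)H(\Gamma)]\iint\alpha(hg^{-1})\,\pi(dg)\pi(dh)+o(1)\\
    &\ge\frac{c_*}2\rho_0^4-o(1).
  \end{align*}
  Let $X$ have density proportional to $\exp(-|x|^2/2+\eps\Phi(x))$, with
  $0<\eps\le1/2$. It is centered and log-concave, and Lemma \ref{le:response}
  gives
  \begin{equation}\label{eq:gainX}
    \E\bar F(X)\ge\E F(\Gamma)+\frac{c_*}2\rho_0^4\,\eps-C\eps^2\eta^{-2}-o(1).
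  \end{equation}

  \medskip
  \noindent\textit{Step 3. Restoring isotropy.} Let $\Sigma$ be the covariance
  operator of $X$. By Theorem \ref{thm:BL}, $\|\Sigma-\id\|\le C\eps$. Let $S$
  be a symmetric operator on $\cM_n$ with $\|S\|\le1$, and let
  $F_S(x)=n^{-2}\langle x,Sx\rangle$. Each $H\circ h$ is orthogonal to
  quadratic polynomials, so \eqref{eq:cutoff} shows that
  $\Cov_0(F_S,\Phi)=o(1)$, uniformly in $S$. Lemma \ref{le:response} then gives
  $n^{-2}\tr(S(\Sigma-\id))\le C\eps^2+o(1)$. Taking $S$ proportional to
  $\Sigma-\id$ we obtain
  \[
    |\Sigma-\id|^2\le(C\eps^3+o(1))\,n^2.
  \]
  We define $A=A_n=\Sigma^{-1/2}X$, which is isotropic and log-concave. If $\pi$
  is the Haar measure of $G_n$, then $\Phi$ is $G_n$-invariant and $\Sigma$
  commutes with $G_n$. In that case the law of $A$ is $G_n$-invariant. We have
  $\E|A-X|^2=|\Sigma^{1/2}-\id|^2\le|\Sigma-\id|^2$. So \eqref{eq:gainX}, the
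  Lipschitz bound on $\bar F$ and \eqref{eq:gausslimit} yield
  \begin{equation}\label{eq:gainA}
    \int\E\ell_\eta(gA/\sqrt n)\,\pi(dg)\ge-\frac12+\int_0^\eta m_0(t)\,dt
    +\frac{c_*}2\rho_0^4\,\eps-C\eps^{3/2}\eta^{-2}-o(1).
  \end{equation}

  \medskip
  \noindent\textit{Step 4. Removing the regularization.} Lemma
  \ref{le:small}(b) is not enough here, since we need an error proportional to
  $\eps$. Fix $g\in\cO_n$ and let $Y=gA$. Its density is $e^{-V}$, where $V$ is
  even and $\|\nabla^2V-\id\|\le C\eps$. Its score is therefore $Y+\zeta$, with
  $\E|\zeta|^2\le C\eps^2n^2$. We apply Lemma \ref{le:ibp} with $M=0$, at a
  scale $t>0$ in place of $\eta$. In the notation of that lemma,
  $\tr(YW)=n^{3/2}(1-\kappa_t(B))$, so
  \[
    \bar\kappa^2\le\bar\kappa/n+t^2(1-\bar\kappa)+C\eps t\sqrt{\bar\kappa}.
  \]
  Put $m=m(t)=\bar\kappa/t$. Dividing by $t^2$ and using $m_0^2+tm_0=1$ we get
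  \[
    (m-m_0)(m+m_0+t)\le\frac m{nt}+C\eps\sqrt{\frac mt}.
  \]
  As $m_0+t\ge1$, the second factor on the left is at least $\max(m,\sqrt m)$.
  Hence
  \[
    m(t)\le m_0(t)+\frac1{nt}+\frac{C\eps}{\sqrt t}.
  \]
  We integrate this over $[n^{-1/2},\eta]$ by means of \eqref{eq:deriv}, and use
  Lemma \ref{le:small}(b) at the scale $n^{-1/2}$. The result is that, uniformly
  in $g$,
  \begin{equation}\label{eq:loss}
    \E\ell_\eta(gA/\sqrt n)-\E\ell_0(gA/\sqrt n)
    \le\int_0^\eta m_0(t)\,dt+C\eps\sqrt\eta+o(1).
  \end{equation}

  \medskip
  \noindent\textit{Step 5. Conclusion of the proof.} By \eqref{eq:gainA} and
  \eqref{eq:loss},
  \[
    \int\E\ell_0(gA/\sqrt n)\,\pi(dg)\ge-\frac12
    +\eps\Big(\frac{c_*}2\rho_0^4-C\sqrt\eta-C\sqrt\eps\,\eta^{-2}\Big)-o(1).
  \]
  Choose first $\eta$ and then $\eps$ so small that each of the two negative
  terms in the bracket is at most $c_*\rho_0^4/8$ in modulus. The theorem
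  follows with $\delta=c_*\rho_0^4\eps/4$.
\end{proof}

\end{document}
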